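# A short proof of the Ma–Wang–Yang Bernstein theorems for stationary graphs in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Wang and Yang determined the value distribution of the area density of an entire spacelike stationary graph in $\mathbb R^4_1$. We give a short, self-contained proof of their theorem. The main step is one application of the second derivative test, which replaces the construction and global inversion of Lewy's transformation. The rest needs only Liouville's theorem. We also reprove their theorems on arbitrary codimension and on finite total curvature, and sharpen the latter.

## 1. Introduction

Let $\mathbb R^m_1$ carry the inner product
$$\langle p,q\rangle=p_1q_1+\dots+p_{m-1}q_{m-1}-p_mq_m,$$
extended complex bilinearly to $\mathbb C^m$. Let $f:\mathbb R^2\to\mathbb R^m_1$ be smooth, and put $w=x_1+ix_2$. The graph $M\subset\mathbb R^{2+m}_1$ of $f$ is *spacelike* if
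$$g=|dw|^2+\langle df,df\rangle$$
is positive definite. It is *stationary* if its mean curvature vector vanishes, that is, if $w$ and $f$ are harmonic for $g$. We assume both conditions throughout. Write $dM=W\,dx_1dx_2$ for the area element and $K$ for the Gauss curvature.

We say that $f$ is of *null type* if $f=h\mathbf y_0+\mathbf y_1$, where $h$ is a non-affine harmonic function on the Euclidean plane, $\mathbf y_0\ne0$ is a lightlike vector, and $\mathbf y_1$ is a constant vector. In that case $g=|dw|^2$, so $W\equiv1$ and $K\equiv0$.

The main theorem of Ma, Wang and Yang is the following.

**Theorem A** ([MWY, Theorem 4.1]). *Let $m=2$. Exactly one of the following holds.*

*(i) $f$ is affine, and $W$ is constant.*

*(ii) $f$ is of null type, and $W\equiv1$.*

*(iii) For some $r>1$, the range of $W$ is $[r^{-1},r]$, and each of these values is taken infinitely often.*

*Every positive constant occurs in (i), and every $r>1$ occurs in (iii).*

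They also prove two companion results.

**Theorem B** ([MWY, Theorem 5.1]). *For any $m$, if $W\le1$, then $f$ is affine or of null type. In particular, if $W<1$, then $f$ is affine.*

**Theorem C** ([MWY, Theorem 6.1]). *If $m=2$ and $\int_M|K|\,dM<\infty$, then $f$ is affine or of null type. In particular, $M$ is flat.*

### Previous proofs

The difficulty in all three theorems is to show that a *linear* change of $(x_1,x_2)$ gives conformal coordinates on $M$. For Euclidean minimal graphs this is Osserman's theorem [Os, Theorem 5.1]. It is a form of Jörgens' theorem [Jö] that entire solutions of $\det D^2\varphi=1$ in the plane are quadratic.

The simplest route I know in the literature is that of Nitsche [Ni] and Osserman, which [MWY] follows. One constructs global potentials and forms Lewy's map from them. One proves that this map expands distances, deduces that it is a diffeomorphism onto the plane, and checks that it is conformal. Liouville's theorem is then applied in the new coordinates.

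After this step, [MWY] uses Picard's theorem for Theorem A and a four-case analysis for Theorem B. For Theorem C it uses a Weierstrass representation and a curvature formula involving two Gauss maps. The later structure theory of Ou, Cheng and Yang [OCY] also rests on Osserman's method and Weierstrass representations.

There are many other proofs of the underlying classical theorems; see the survey [Ka]. Jin and Xiong [JX] prove Jörgens' theorem using the partial Legendre transformation, whose image must again be controlled globally. For minimal graphs in $\mathbb R^3$, Chern [Ch] uses a complete flat conformal metric. Alías and Meroño [AM] recently gave a proof for $\mathbb R^3$ from the Omori–Yau principle and Laplacian identities for the curvature and the angle function.

### What is new

We obtain the linear conformal coordinates by applying the second derivative test to one explicit function on a disc (Lemma 1). The argument needs no global potentials, global inversion, uniformization, completeness or curvature identities. It does not invoke the theorems of Bernstein, Jörgens or Osserman.

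The lemma gives two identities, from which Theorems A–C follow without Picard's theorem or Gauss maps. We also show that the hypothesis of Theorem C can be weakened to
$$\liminf_{R\to\infty}\ R^{-2}\int_{|w|\le R}|K|\,dM=0,$$
and that the exponent $2$ is sharp.

The individual tools are classical. The use of planar harmonic maps for minimal graphs goes back to Heinz [He]. Maximizing against a cutoff is the method of Ahlfors [Ah] and Cheng–Yau [CY]. Our local coordinate $\zeta$ is Lewy's coordinate up to normalization, but we never need it globally. The exponential factorization in Section 3 is the one used in [Os, §5] and [MWY].

## 2. Linear conformal coordinates

**Lemma 1.** *Let $g$ be a smooth Riemannian metric on the $w$-plane for which $w$ is harmonic. Then there is a constant $\mu$ with $|\mu|<1$ such that the real-linear coordinate $z$ defined by*
$$w=z+\bar\mu\bar z$$
*is conformal for $g$.*

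*Proof.* Orient the plane by $dx_1\wedge dx_2$. Since $dx_1\neq0$, the function $x_1$ and a local $g$-harmonic conjugate form an oriented conformal chart near any point. Below, "holomorphic" refers to these charts.

Since $w$ is harmonic, locally $w=P+\overline Q$, with $P,Q$ holomorphic and unique up to additive constants. The Jacobian $|P'|^2-|Q'|^2$ of $w$ is positive. Hence $\zeta=P$ is itself a local conformal coordinate, unique up to translation, and in this coordinate
$$w=\zeta+\overline{Q(\zeta)}.$$
It follows that
$$\mu=\frac{dQ}{d\zeta},\qquad \nu=\frac{d\mu}{d\zeta}$$
are globally defined holomorphic functions, with $|\mu|<1$. We show that $\nu=0$.

On the disc $|w|\le R$, put
$$\eta=R^2-|w|^2,\qquad \Phi=\eta\,|\nu|\,e^{|\mu|^2}.$$
Unless $\Phi\equiv0$, it attains its maximum at an interior point where $\nu\neq0$. Near that point $\log|\nu|$ is harmonic, and
$$(|\mu|^2)_{\zeta\bar\zeta}=|\nu|^2,\qquad \eta_\zeta=-(\bar w+\mu w),\qquad \eta_{\zeta\bar\zeta}=-(1+|\mu|^2).$$
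At the maximum, the second derivative test gives
$$
0\ \ge\ (\log\Phi)_{\zeta\bar\zeta}
=|\nu|^2-\frac{1+|\mu|^2}{\eta}-\frac{|\bar w+\mu w|^2}{\eta^2}
\ \ge\ |\nu|^2-\frac{2\eta+4|w|^2}{\eta^2}.
$$
Since $2\eta+4|w|^2\le4R^2$, we get $\eta|\nu|\le2R$ at that point. Thus $\Phi\le2eR$ on the whole disc, and so
$$|\nu|\le\frac{2eR}{R^2-|w|^2}\qquad\text{for } |w|<R.$$
Fixing $w$ and letting $R\to\infty$ gives $\nu=0$.

Therefore $\mu$ is constant, and locally $w=\zeta+\bar\mu\bar\zeta+\text{const}$. The map $z\mapsto z+\bar\mu\bar z$ is a real-linear bijection, so $z-\zeta$ is locally constant. Hence $z$ is conformal. ∎

Apply the lemma to $M$, and write $z=u+iv$ and $k=|\mu|$. Since $f$ is harmonic, $f_z$ is an entire $\mathbb C^m$-valued function of $z$. We have
$$|dw|^2=\mu\,dz^2+\bar\mu\,d\bar z^2+(1+k^2)|dz|^2,\qquad dx_1dx_2=(1-k^2)\,du\,dv.$$
By conformality and the second formula,
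$$g=(1-k^2)\,W\,|dz|^2.$$
Comparing the coefficients of $dz^2$ and $|dz|^2$ in $g=|dw|^2+\langle df,df\rangle$ now gives
$$\langle f_z,f_z\rangle=-\mu, \tag{1}$$
$$(1-k^2)\,W=1+k^2+2\langle f_z,\overline{f_z}\rangle. \tag{2}$$

## 3. Proof of Theorem A

Put $s=f_1+f_2$ and $t=f_1-f_2$. Then (1) reads $s_zt_z=-\mu$, and $\langle f_z,\overline{f_z}\rangle=\operatorname{Re}(s_z\overline{t_z})$.

Suppose $\mu=0$. Then $z=w$, and one of the entire functions $s_z,t_z$ vanishes identically. So $s$ or $t$ is constant, and $f=f_1\cdot(1,\pm1)+\text{const}$, with $f_1$ harmonic on the Euclidean plane. This is case (i) or (ii).

Suppose $\mu\ne0$, and choose $c$ with $c^2=-\mu$. Since $s_z$ has no zeros, there is an entire function $\beta$ with
$$s_z=ce^{\beta},\qquad t_z=ce^{-\beta}.$$
Then (2) becomes
$$W=\frac{1+k^2+2k\cos\theta}{1-k^2},\qquad \theta=2\operatorname{Im}\beta. \tag{3}$$
If $\beta$ is constant, then $f$ is affine. Otherwise $\theta$ is a nonconstant harmonic function on $\mathbb C$. By Liouville's theorem it is unbounded above and below, so it takes every real value. Since cosine is periodic, (3) gives case (iii), with
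$$r=\frac{1+k}{1-k}.$$

The cases are mutually exclusive, because $f$ is non-affine in (ii) and $W$ is nonconstant in (iii).

It remains to realize all the constants. The affine maps $f=(ax_1,bx_1)$ with $b^2<1+a^2$ have $W=\sqrt{1+a^2-b^2}$, which can be any positive number. Given $r>1$, let $k=(r-1)/(r+1)$ and consider the following variant of an example in [MWY, §1]:
$$X(u,v)=\big((1-k)u,\ (1+k)v,\ 2\sqrt k\,\sinh u\cos v,\ 2\sqrt k\,\cosh u\cos v\big). \tag{4}$$
This is an entire graph with induced metric $(1+k^2+2k\cos2v)(du^2+dv^2)$, so it is spacelike. Its components are harmonic, so it is stationary. Its function $W$ is given by (3) with $\theta=2v$, and has range $[r^{-1},r]$. ∎

## 4. The companion theorems

### Proof of Theorem B

Write $f_z=(a,b)$, where $a$ takes values in $\mathbb C^{m-1}$ and $b=(f_m)_z$. By (2), the hypothesis $W\le1$ says that
$$k^2+|a|^2\le|b|^2.$$
If $b\equiv0$, then $f$ is constant. Otherwise $(k,a)/b$ is bounded, so it extends across the zeros of $b$ and is constant by Liouville's theorem. Thus $k=c_0b$ and $a=bc$, for constants $c_0\in\mathbb C$ and $c\in\mathbb C^{m-1}$ with $|c|\le1$.

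If $b$ is constant, then $f$ is affine. If not, then $k=c_0b$ forces $k=0$. So $z=w$, and (1) gives $\sum c_j^2=1$. Hence
$$2|\operatorname{Im}c|^2=|c|^2-\operatorname{Re}\sum c_j^2\le0,$$
and $c$ is a real unit vector. Therefore $f=f_m\cdot(c,1)+\text{const}$ is of null type. ∎

### Proof of Theorem C

By Theorem A, it suffices to prove the following stronger statement. We use the classical length–area method.

**Proposition 2.** *In case (iii) of Theorem A, there is $\varepsilon>0$ such that*
$$\int_{|w|\le R}|K|\,dM\ge\varepsilon R^2\qquad\text{for all large }R.$$

*Proof.* By (3), $\log W=L(\theta)$, where $L$ is smooth, nonconstant and $2\pi$-periodic. In particular, $A=\int_0^{2\pi}|L''|^{1/2}$ is positive. Let $\Delta$ and $\nabla$ be the Euclidean operators in $(u,v)$. Since $g=(1-k^2)W|dz|^2$ and $\theta$ is harmonic,
$$|K|\,dM=\tfrac12|\Delta\log W|\,du\,dv=\tfrac12|L''(\theta)|\,|\nabla\theta|^2\,du\,dv. \tag{5}$$

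Write $\theta=\operatorname{Re}\sum_{n\ge0} a_nz^n$, and choose $n\ge1$ with $a_n\ne0$. By the formula for Fourier coefficients, the oscillation of $\theta$ on the circle $|z|=\rho$ is at least $|a_n|\rho^n$. So there is $\delta>0$ such that, for all large $\rho$, the values of $\theta$ on this circle cover at least $\delta\rho$ full periods of $L$. The Cauchy–Schwarz inequality then gives
$$
(\delta\rho A)^2\le\Big(\int_{|z|=\rho}|L''(\theta)|^{1/2}\,|\nabla\theta|\,|dz|\Big)^2
\le2\pi\rho\int_{|z|=\rho}|L''(\theta)|\,|\nabla\theta|^2\,|dz|.
$$
Divide by $\rho$ and integrate from a fixed large radius to $R/2$. Since $|w|\le2|z|$, the claim follows from (5). ∎

In example (4) we have $|\nabla\theta|=2$. There (5) shows that the curvature integral is $O(R^2)$, so the exponent is sharp.

## 5. Consequences

The corollaries and the proposition of [MWY] also follow quickly.

**One-sided bounds** ([MWY, Corollary 4.1]). For $m=2$, each of the conditions $W\le1$ and $W\ge1$ excludes case (iii), and a strict inequality also excludes (ii). If $f_2=0$ then $W\ge1$, and if $f_1=0$ then $W\le1$. In neither situation can $f$ be of null type. This gives Bernstein's theorem in $\mathbb R^3$ and Calabi's theorem in $\mathbb R^3_1$.

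**Flatness.** For $m=2$, Theorem A and Proposition 2 show that $W$ is constant if and only if $M$ is flat.

**Completeness** ([MWY, Corollary 3.1]). For any $m$, write $f_z=(a,b)$ as above. Identity (1) gives $|b|^2\le|a|^2+k$. By (2), $g\ge(1-k)^2|dz|^2$, so $M$ is complete.

**Higher codimension** ([MWY, Proposition 5.1]). Let $f$ be the function whose graph is (4), and let $C\ge1$. Define
$$F(x_1,x_2)=\big(\sqrt{C-1}\,x_1,\ f(\sqrt C\,x_1,x_2)\big)\in\mathbb R^3_1\subset\mathbb R^m_1\qquad(m\ge3).$$
The metric of its graph is the pullback of $g$ under $(x_1,x_2)\mapsto(\sqrt C\,x_1,x_2)$. So this graph is spacelike and its coordinate functions are harmonic. Its area density has range $[\sqrt C/r,\sqrt C\,r]$. Hence $\inf W\cdot\sup W=C$, while $\sup W-\inf W$ is positive and tends to $0$ as $r\to1$.
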